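\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\N}{\mathcal N}
\newcommand{\ZL}{\mathcal Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Winding number and density of states]{Winding number and density of states without positivity of the Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
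Wang, Wang, You and Zhou identified the winding number of an analytic quasi-periodic Schr\"odinger operator with Avila's acceleration when the Lyapunov exponent is positive. They obtained the density of states when the exponent is positive almost everywhere. We remove both hypotheses for all frequencies with $\beta(\alpha)=0$. For the winding number this is optimal: whenever $\beta(\alpha)>0$, it can fail to exist. For an arbitrary bounded ergodic complex potential, we prove that the eigenvalue distributions converge almost surely along a set of volumes of density one, and along all volumes if the zero set of the exponent has empty interior. Under the last condition, analytic one-frequency potentials have a density of states at every phase.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/2\pi\Z$, and let $v$ be holomorphic on $\T^d_h=\{x+\ii y:x\in\T^d,\ |y|<h\}$, where $|y|=\max_j|y_j|$. Our starting point is the operator
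\begin{equation}\label{op}
(H(z)\psi)_n=\psi_{n+1}+\psi_{n-1}+v(T^nz)\psi_n,\qquad Tz=z+2\pi\alpha,
\end{equation}
with $z\in\T_h^d$ and $(1,\alpha)$ rationally independent. Its transfer matrices are
\[
M_n(E,z)=A(T^nz)\cdots A(Tz),\qquad A=\begin{pmatrix}E-v&-1\\1&0\end{pmatrix}.
\]
The Lyapunov exponent is $L(E,\ii y)=\lim_n\frac1n\langle\log\|M_n(E,\cdot+\ii y)\|\rangle$, where $\langle\cdot\rangle$ is the mean over $\T^d$. It is convex in $y$. For $d=1$ it is piecewise affine with integer slopes \cite{Av}, and its right and left derivatives $\omega^\pm(E,\ii y)$ are the accelerations.

Let $H_n(z)$ be the restriction of $H(z)$ to $[1,n]$, and put
\[
f_n(E,z)=\det(E-H_n(z)),\qquad u_n=\frac1n\log|f_n|.
\]
The zeros of $f_n$ in $z$ lead to the winding number, and its zeros in $E$ lead to the density of states. Wang, Wang, You and Zhou \cite{WWYZ} expressed both through $L$, under positivity assumptions on $L$. We ask what happens without them. The answer involves
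\[
\beta(\alpha)=\limsup_{k\in\Z^d,\ |k|\to\infty}\frac{-\log\|k\cdot\alpha\|_{\R/\Z}}{|k|},
\]
which vanishes for all Diophantine $\alpha$ and for many Liouville ones.

\subsection{Winding number and arithmetic of the frequency}

For $d=1$ the winding numbers are
\begin{gather*}
\nu^\pm(E,\ii y)=\lim_{\epsilon\to0^\pm}\lim_{n\to\infty}\nu_n(E,\ii(y+\epsilon)),\\
\nu_n(E,\ii y)=\frac{-1}{2\pi\ii n}\,\mathrm{p.v.}\!\int_0^{2\pi}\frac{\partial_xf_n(E,x+\ii y)}{f_n(E,x+\ii y)}\,\dd x,
\end{gather*}
provided the limits exist. The identity $\nu^\pm=\omega^\pm$ was proposed in \cite{LZC}, and proved in \cite[Theorem 1.1]{WWYZ} when $L(E,\ii y)>0$. Han and Schlag \cite{HS} gave a quantitative zero count for strongly Diophantine $\alpha$, also with $L>0$. The following theorem includes the subcritical and critical energies.

\begin{theorem}\label{wind}
Let $d=1$ and let $v$ be non-constant.
\begin{enumerate}
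\item If $\beta(\alpha)=0$, then $\nu^\pm(E,\ii y)$ exist and equal $\omega^\pm(E,\ii y)$ for all $E\in\C$ and $|y|<h$.
\item For every irrational $\alpha$ the same holds once $n$ is restricted to a set of density one, depending only on $\alpha$ and $v$. No restriction is needed where $L(E,\ii y)>0$.
\end{enumerate}
\end{theorem}

The condition $\beta(\alpha)=0$ cannot be weakened, even for real potentials and real energies.

\begin{theorem}\label{sharp}
Let $d=1$, $0<3b<\beta(\alpha)$, and $v(x)=2\lambda\cos x$ with $0<\lambda<1$. Let $\Sigma$ be the spectrum at real phases. For every $E$ in a dense $G_\delta$ subset of $\Sigma$ and every
\[
y\in J:=\big(\max\{0,-\log\lambda-b\},\,-\log\lambda\big),
\]
both $0$ and $1/2$ are limit points of $\nu_n(E,\ii y)$. In particular, if $\lambda>\e^{-b}$, then $\nu^+(E,\ii0)$ does not exist.
\end{theorem}

Thus the winding number equals the acceleration for all non-constant analytic potentials, all $E$ and all $y$ \emph{if and only if} $\beta(\alpha)=0$.

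\subsection{Density of states and Thouless formula}

Here analyticity turns out to be unnecessary. Let $T$ be any invertible ergodic transformation of a probability space $(\Omega,\PP)$, and let $v:\Omega\to\C$ be bounded and measurable. Define $H_n(x)$, $M_n(E,x)$, $f_n$, $u_n$ and $L(E)$ as above, for $x\in\Omega$. Let $\dd\N_n^x$ be the normalized eigenvalue counting measure of $H_n(x)$, and set
\[
\dd\N=\frac1{2\pi}\Delta L,\qquad \ZL=\{E\in\C:L(E)=0\}.
\]
By subharmonicity, $\dd\N$ is a probability measure and
\begin{equation}\label{thouless}
L(E)=\int_\C\log|E-E'|\,\dd\N(E')\qquad\text{for all }E\in\C;
\end{equation}
see Section \ref{tm} and compare \cite{Kn}. To make \eqref{thouless} a Thouless formula, one has to show that $\dd\N$ is the limit of $\dd\N_n^x$.

For real $v$ this is classical \cite{AS}. Goldsheid and Khoruzhenko \cite{GK} proved it for complex Jacobi matrices with independent, identically distributed coefficients, and noted that their main step does not reach general stationary sequences. In \cite[Theorem 1.2]{WWYZ} it is proved for the analytic operators \eqref{op} and almost every phase, provided $\ZL$ has zero area.

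\begin{theorem}\label{erg}
Let $T$ be ergodic and let $v:\Omega\to\C$ be bounded and measurable. For almost every $x$ the following hold.
\begin{enumerate}
\item For every weak neighborhood $\mathcal V$ of $\dd\N$,
\[
\#\{n\le N:\dd\N_n^x\notin\mathcal V\}=O(\log N).
\]
Hence $\dd\N_n^x\rightharpoonup\dd\N$ along a set of $n$ of density one, and in Ces\`aro mean.
\item If $\ZL$ has empty interior, then $\dd\N_n^x\rightharpoonup\dd\N$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

For \eqref{op} on the torus $\T^d+\ii y$ we write $\dd\N^{\ii y}$ and $\ZL_y$. In this case more is true.

\begin{theorem}\label{qp}
Let $v$ be holomorphic on $\T_h^d$ and let $|y|<h$.
\begin{enumerate}
\item If $\beta(\alpha)=0$, then $\dd\N_n^{x+\ii y}\rightharpoonup\dd\N^{\ii y}$ for almost every $x$, with no condition on $\ZL_y$.
\item If $d=1$, $\alpha$ is any irrational, and $\ZL_y$ has empty interior, then $\dd\N_n^{x+\ii y}\rightharpoonup\dd\N^{\ii y}$ for every $x\in\T$, uniformly in $x$.
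\end{enumerate}
\end{theorem}

\begin{remark}
If $d=1$ and $v$ is real on $\T$, then $\ZL_y\subset\R$ for all $y$ \cite[Lemma 5.3]{WWYZ}, so part (2) always applies. For complex $v$ we do not know whether $\ZL_y$ can have interior. If it does and $\beta(\alpha)>0$, convergence along all $n$ is left open.
\end{remark}

\subsection{Relationship and methods}

Integrating Theorem \ref{wind}(1) in $y$ and using \eqref{thouless} and Theorem \ref{qp}(1) links the two quantities. In \cite[Corollary 1.3]{WWYZ} this link needs $v$ real and $L(E,\ii0)>0$.

\begin{corollary}
Let $d=1$, $\beta(\alpha)=0$, and let $v$ be non-constant. For all $E\in\C$ and $|y|<h$,
\[
L(E,\ii0)+\int_0^y\nu^+(E,\ii y')\,\dd y'=\int_\C\log|E-E'|\,\dd\N^{\ii y}(E').
\]
\end{corollary}

Theorems \ref{wind} and \ref{sharp} rest on an exact criterion for the convergence of $u_n$ in mean.

\begin{theorem}\label{det}
Let $v$ be non-constant and holomorphic on $\T^d_h$. Let $E\in\C$, $|y|<h$ and $n_j\to\infty$. Exactly one of the following holds.
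\begin{enumerate}
\item $u_{n_j}(E,\cdot+\ii y)\to L(E,\ii y)$ in $L^1(\T^d)$.
\item For some $c>0$, some sign, and infinitely many $N=n_j+1$,
\[
\sup_{x\in\T^d}\|M_N(E,x+\ii y)\mp I\|\le\e^{-cN}.
\]
\end{enumerate}
In case (2), $L(E,\ii y')=0$ for $y'$ near $y$. Moreover, for each $k$ with $\hat v(k)\neq0$, the numbers $\|Nk\cdot\alpha\|_{\R/\Z}$ are exponentially small along a subsequence of the $N=n_j+1$.
\end{theorem}

For $L>0$, conclusion (1) is known \cite{GS,GT,WWYZ}. Those papers use large deviation estimates, and \cite[Theorem 1.3]{WWYZ} also states pointwise convergence at fixed $E$, which we do not address. We use compactness of plurisubharmonic functions instead. Two ideas in our proof come from Goldstein and Schlag \cite{GS}: comparing three shifted determinants, and exploiting $\det M_n=1$ when one entry is uniformly small. Returns of the projective dynamics for the subcritical almost Mathieu operator also appear in work of Shamis \cite{Sh}.

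For the density of states we work in the variable $E$. If the Dirichlet solution grew too slowly on a set of energies, rescaling near the boundary would give a subharmonic function equal to $-L$ on that set and to $L$ elsewhere. A Dirichlet integral excludes this; the argument was suggested by Gonchar's quasi-analyticity of rapid rational approximation. Inside $\ZL$ we use a cross-ratio identity. The passage from potentials to eigenvalues is Widom's, as in \cite{GK,WWYZ}.

\section{Preliminary}

We write $m$ for area in $\C$. Constants $C,c>0$ may change from line to line.

\subsection{Transfer matrices}\label{tm}

With $f_0=1$, $f_{-1}=0$ and $E$ suppressed,
\begin{equation}\label{entries}
M_n(x)=\begin{pmatrix}f_n(x)&-f_{n-1}(Tx)\\ f_{n-1}(x)&-f_{n-2}(Tx)\end{pmatrix}.
\end{equation}
Let $p_j$ be the second row of $M_j(x)$, so that $p_{j+1}$ is its first row. Let $[i,j]$ be the determinant with rows $p_j,p_i$. As a function of $j$ it solves the eigenvalue equation with $[i,i]=0$ and $[i,i+1]=1$. Hence $[i,j]=-[j,i]=f_{j-i-1}(T^ix)$ for $i<j$, and
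\begin{equation}\label{pl}
p_j=[i,j]\,p_{i+1}-[i+1,j]\,p_i,\qquad [i,i']=[i,j][i',j+1]-[i,j+1][i',j].
\end{equation}

Averaging over the $\ell$ ways of cutting a product into blocks of length $\ell$ gives
\begin{equation}\label{block}
\log\|M_n(x)\|\le\frac1\ell\sum_{j=0}^{n-1}\log\|M_\ell(T^jx)\|+C\ell.
\end{equation}
For \eqref{op}, unique ergodicity then gives the familiar bound
\begin{equation}\label{upper}
\sup_{x\in\T^d}\log\|M_n(E,x+\ii y)\|\le nL(E,\ii y)+o(n).
\end{equation}

Let $R_0=\sup|v|+3$, the supremum being over $\Omega$. For $|E|>R_0$, expansion along the first and last rows gives $|f_n(x)|\ge2\max\{|f_{n-1}(x)|,|f_{n-1}(Tx)|\}$ by induction, so
\begin{equation}\label{large}
|f_n|\le\|M_n\|\le2|f_n|.
\end{equation}
In this region $u_n-\log|E|$ is harmonic and $O(1/|E|)$, uniformly in $n$ and $x$. The same is therefore true of $L-\log|E|$. Since $L$ is subharmonic, \eqref{thouless} follows from Liouville's theorem.

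\begin{lemma}\label{four}
For $A,B\in\mathrm{SL}(2,\C)$ and $\xi\in\C^2$,
\[
\|BA\|\,\|\xi\|\le2\big(\|B\|\,\|A^{-1}\xi\|+\|A\|\,\|B\xi\|\big).
\]
\end{lemma}
\begin{proof}
Each entry of $BA$ is $\pm\det(r,r')$ for a row $r$ of $A^{-1}$ and a row $r'$ of $B$. Cramer's rule gives $|\det(r,r')|\,\|\xi\|\le\|r'\||r\xi|+\|r\||r'\xi|$. Take the largest entry and use $\|A^{-1}\|=\|A\|$.
\end{proof}

\subsection{Periods of analytic functions}

Let $w$ be non-constant and analytic on $\T^d$, with group of periods $\Gamma_w$. Choose a finite set $K\subset\operatorname{supp}\hat w\setminus\{0\}$ generating the same subgroup of $\Z^d$ as $\operatorname{supp}\hat w$. The map $\tau\mapsto(k\cdot\tau)_{k\in K}$ embeds $\T^d/\Gamma_w$ as a closed subgroup of a torus. Hence
\begin{equation}\label{period}
\dist(\tau,\Gamma_w)\le C\max_{k\in K}|\e^{\ii k\cdot\tau}-1|\le C'\sup_{\T^d}|w(\cdot+\tau)-w|.
\end{equation}

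\subsection{Subharmonic functions}

We need three standard facts. We abbreviate plurisubharmonic to psh.

\begin{lemma}[Compactness and Hartogs' lemma {\cite[Chapters 3 and 4]{Ho}}]\label{cpt}
Let $w_j$ be psh on a domain and locally uniformly bounded above. A subsequence either tends to $U\equiv-\infty$ locally uniformly, or converges in $L^1_{\rm loc}$ and almost everywhere to a psh function $U$. Along it, $\limsup_j\sup_Kw_j\le\sup_KU$ for compact $K$. An inequality between two psh functions that holds almost everywhere holds everywhere.
\end{lemma}

In particular, if $\limsup w_j\le c$ almost everywhere, then this bound holds uniformly on compact sets. Also, if $w_j\to U$ in $L^1_{\rm loc}$ on a tube $\T^d+\ii Y$ with $Y$ open and convex, then
\begin{equation}\label{means}
\langle w_j(\cdot+\ii y)\rangle\to\langle U(\cdot+\ii y)\rangle\qquad\text{for every }y\in Y.
\end{equation}
Indeed, these means are convex in $y$ and converge in $L^1_{\rm loc}(Y)$.

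\begin{lemma}[Cartan's estimate {\cite[Lecture 11]{Le}}]\label{cartan}
Let $K$ be a compact subset of a plane domain. If $u\le0$ is subharmonic there and $\sup_Ku\ge-1$, then $\{u\le-t\}\cap K$ has area at most $C\e^{-ct}$, and meets $\R$ in length at most $C\e^{-ct}$. The constants depend only on $K$ and the domain.
\end{lemma}

If $u\le0$ is psh on $\T^d_\rho$ and $\sup_{\T^d}u\ge-1$, the same bound holds for the measure of $\{u\le-t\}\cap\T^d$. To see this, restrict $u$ to the complexified real lines through a maximum point on $\T^d$, and use polar coordinates.

\begin{lemma}[Riesz decomposition {\cite[Lemma 2.2]{GS}}]\label{riesz}
Let $F$ be holomorphic on $\T_{2\rho}$, with $|F|\le\e^{C_0N}$ and $\sup_\T|F|\ge1$. Then $F(z)=G(z)\prod_l(\e^{\ii z}-\zeta_l)$, where there are at most $CN$ factors, $\e^{-\rho}<|\zeta_l|<\e^\rho$, and $|\log|G||\le CN$ on $\T_{\rho/2}$. Here $C=C(C_0,\rho)$.
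\end{lemma}

\section{Growth of Dirichlet determinants}

In this section $E$ is fixed, $v$ is non-constant, and $L(y)=L(E,\ii y)$. We deduce Theorem \ref{det} from two propositions, which are proved afterwards. For sequences of functions indexed by $N$, we write $F\approx G$ if $F-G=O(\e^{-cN})$ for some $c>0$, uniformly on some tube $\{|\operatorname{Im}z-y|<\rho\}$.

\begin{proposition}\label{rigid}
No $f_n$ vanishes identically in $z$. Suppose that $L=0$ near $y$, and that $f_{N-1}\approx0$ along a sequence. Then along a subsequence $M_N\approx\pm I$ and $v\circ T^N\approx v$.
\end{proposition}

\begin{proposition}\label{three}
Let $U$ be a subsequential limit of $u_n$ on $\T_h^d$ as in Lemma \ref{cpt}, possibly $-\infty$. For all $z\in\T_h^d$ and all integers $0\le k_1<k_2<k_3$,
\[
U(z)\le L(\operatorname{Im}z)\le\max\{0,U(T^{k_1}z),U(T^{k_2}z),U(T^{k_3}z)\}.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{det}}

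If (2) holds, then $|f_{N-1}|\le\e^{-cN}$ on $\T^d+\ii y$ by \eqref{entries}. Since $L\ge0$, (1) fails.

Suppose now that (1) fails. Pass to a subsequence that stays away from $L(y)$ in $L^1(\T^d+\ii y)$ and has a limit $U$ on $\T_h^d$. If $U=L(y)$ everywhere on $\T^d+\ii y$, then \eqref{means} and the upper bound \eqref{upper} give convergence in $L^1$. So $U(z_0)<L(y)$ for some $z_0\in\T^d+\ii y$.

By upper semicontinuity and recurrence, there are $k_1<k_2<k_3$ such that $U<L(y)$ in a complex neighborhood of each $T^{k_a}z_0$. Proposition \ref{three} at $z_0$ forces $L(y)=0$. Applied at points near $z_0$, it then gives $L=0$ near $y$.

Thus $U\le0$ on a tube containing $z_0$, and $U(z_0)<0$. By the maximum principle $U<0$ on the whole tube. Lemma \ref{cpt} gives $f_{N-1}\approx0$ for $N=n+1$. Proposition \ref{rigid} now gives (2). The last assertion follows by taking Fourier coefficients in $v\circ T^N\approx v$. \qed

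\subsection{Proof of Proposition \ref{rigid}}

Put $t=E-v$ and $w=t\cdot(t\circ T)$. The function $w$ is non-constant. Otherwise $t\equiv0$ or $t\circ T^2=t$, and $v$ would be constant.

Assume $f_{N-1}\approx0$ and $L=0$ near $y$. By Lemma \ref{cpt}, $\|M_N\|=\e^{o(N)}$ on a tube. So the relation $\approx$ may be multiplied by $a:=f_N$. The recursion $f_N=(t\circ T^N)f_{N-1}-f_{N-2}$ and \eqref{entries} give
\begin{equation}\label{diag}
M_N\approx\operatorname{diag}(a,a\circ T),\qquad a\cdot(a\circ T)\approx1.
\end{equation}
Expanding $f_{N+1}$ along its last row and along its first row gives
\[
(t\circ T^{N+1})\,a-f_{N-1}=(t\circ T)(a\circ T)-f_{N-1}\circ T^2.
\]
After multiplication by $a$, this becomes
\begin{equation}\label{asq}
(t\circ T^{N+1})\,a^2\approx t\circ T.
\end{equation}
Multiply \eqref{asq} by its composition with $T$ and use \eqref{diag}. The result is $w\circ T^N\approx w$.

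If $f_{N-1}\equiv0$ for a single $N$, the same computation holds with equalities, whatever the value of $L$. It gives $w\circ T^N=w$, which is impossible. This proves the first assertion.

For the second, \eqref{period} provides a period $\tau_N$ of $w$ exponentially close to $2\pi N\alpha$. The meromorphic function $r=t(\cdot+\tau_N)/t$ satisfies $r\cdot(r\circ T)=1$. It is thus $T^2$-invariant, hence a constant $\sigma=\pm1$. Along a subsequence $\sigma$ is fixed, and $t\circ T^N\approx\sigma t$.

Now \eqref{asq} gives $(\sigma a^2-1)(t\circ T)\approx0$. Since $t\ne0$ almost everywhere, Lemma \ref{cpt} applied to $N^{-1}\log|\sigma a^2-1|$ gives $a^2\approx\sigma$. Tubes are connected, so along a subsequence $a\approx a_0$ for a constant with $a_0^2=\sigma$. By \eqref{diag}, $a_0^2=1$. Hence $\sigma=1$ and $M_N\approx\pm I$. \qed

\subsection{Proof of Proposition \ref{three}}

Put $N=n+1$, and pass to a subsequence with $2\pi N\alpha\to\tau$ in $\T^d$. Since $p_{k+N}(z)=p_k(T^Nz)M_N(z)$, we have
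\[
f_n(T^{k_a}z)=b(\xi_a,\eta_a),\qquad \xi_a=p_{k_a}(z),\quad\eta_a=p_{k_a}(T^Nz),
\]
where $b(\xi,\eta)$ is the determinant with rows $\eta M_N(z),\xi$. The matrix of this bilinear form has norm $\|M_N(z)\|$ and determinant of modulus one.

Fix $z$ such that all $f_{k_{a'}-k_a-1}\circ T^{k_a}$, $a<a'$, are non-zero at $z$ and at $z+\tau$. By Proposition \ref{rigid} this excludes only a null set. The $\xi_a$ are then pairwise independent, and so are the limits of the $\eta_a$. Rescale these vectors, by factors bounded above and below, so that $\xi_3=\xi_1+\xi_2$ and $\eta_3=\eta_1+\eta_2$.

Write $b_{aa'}=b(\xi_a,\eta_{a'})$ and $S=\sum_a|f_n(T^{k_a}z)|$. Then $b_{11}$, $b_{22}$ and $b_{12}+b_{21}$ are $O(S)$, while $b_{12}b_{21}=b_{11}b_{22}+O(1)$. Solving the quadratic equation for $b_{12},b_{21}$ shows that they are $O(1+S)$. Hence, for large $n$,
\[
\|M_N(z)\|\le C(z)\Big(1+\sum_{a=1}^3|f_n(T^{k_a}z)|\Big).
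\]
By Kingman's theorem, $\frac1n\log\|M_N(z)\|\to L(\operatorname{Im}z)$ almost everywhere. Together with $|f_n|\le\|M_n\|$, this gives both inequalities almost everywhere. All terms are psh, so they hold everywhere. \qed

\section{Winding number}

By Jensen's formula, $\nu_n(E,\ii y)$ is the average of the two one-sided derivatives of the convex function $y\mapsto\langle u_n(E,\cdot+\ii y)\rangle$; compare \cite[Section 4]{WWYZ}. If these functions converge on an open interval, then $\nu_n$ converges to the derivative of the limit wherever that derivative exists.

\subsection{Proof of Theorem \ref{wind}}

Fix $k\neq0$ with $\hat v(k)\ne0$. If $\beta(\alpha)=0$, let $n$ run over all positive integers. In general let it run over
\[
\{n:\|(n+1)k\alpha\|_{\R/\Z}\ge1/n\},
\]
which has density one by equidistribution. In either case Theorem \ref{det}(2) is impossible. Thus $\langle u_n(E,\cdot+\ii y)\rangle\to L(E,\ii y)$ for all $E$ and $y$.

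For small $\epsilon>0$, $L$ is affine near $y\pm\epsilon$ with slope $\omega^\pm(E,\ii y)$. So $\nu_n(E,\ii(y\pm\epsilon))\to\omega^\pm(E,\ii y)$. Finally, if $L(E,\ii y)>0$, then $L>0$ near $y$, and there Theorem \ref{det}(2) is impossible for every sequence. \qed

\subsection{Proof of Theorem \ref{sharp}}

Let $p/q$ run over the infinitely many convergents with $|\alpha-p/q|\le\e^{-3bq}$. By Chambers' formula, the $q$-step transfer matrix at frequency $p/q$ has trace
\[
P_q(E)-2\lambda^q\cos qz,
\]
where $P_q$ is a monic polynomial of degree $q$. Its zeros are the eigenvalues of the self-adjoint Floquet matrix with phase $\pi/(2q)$ and boundary condition $\psi_{n+q}=\ii\psi_n$.

This matrix differs from $H_q(\pi/(2q))$ by a matrix of rank two plus one of norm $o(1)$. The eigenvalue distribution of $H_q(x)$ converges, uniformly in real $x$, to a measure with support $\Sigma$ \cite{AS}. So every open interval meeting $\Sigma$ contains a zero of $P_q$ for all large $q$.

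By \cite{AMS}, the union of the spectra over all phases is $\frac12$-H\"older in the frequency, in the Hausdorff metric. Hence each zero of $P_q$ is within $C\e^{-3bq/2}$ of $\Sigma$. By Baire's theorem, the set of $E\in\Sigma$ such that
\[
|E-E_q|<\e^{-bq}\ \text{ for a zero $E_q$ of $P_q$, for infinitely many $q$,}
\]
is a dense $G_\delta$ in $\Sigma$. Fix such an $E$, and keep only these $q$.

Let $y\in J$. By \cite{Av}, $L(E,\ii y)=\max\{0,\log\lambda+y\}=0$. So on $\T+\ii y$ we have $\|M_j\|\le C_\eta\e^{\eta j}$ for every $\eta>0$. Let $\widetilde M_j$ be the transfer matrices at energy $E_q$ and frequency $p/q$. Their first $2q$ factors differ from those of $M_j$ by $O(\e^{-bq})$. Expanding the product gives
\[
\|\widetilde M_j-M_j\|\le C_\eta\e^{\eta j}\big((1+CC_\eta\e^{-bq})^j-1\big),\qquad j\le2q.
\]
As $\eta$ is arbitrary, this difference is at most $\e^{-bq+o(q)}$. Now $\tr\widetilde M_q=-2\lambda^q\cos qz$ and $\widetilde M_{2q}=(\tr\widetilde M_q)\widetilde M_q-I$. Taking lower left entries,
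\begin{equation}\label{half}
f_{2q-1}(z)=-2\lambda^q\cos(qz)\,f_{q-1}(z)+O(\e^{-bq+o(q)}).
\end{equation}

Since $\tr M_q\to0$, Theorem \ref{det}(2) fails for $N=q$. Hence $u_{q-1}\to0$ in $L^1(\T+\ii y)$ for each $y\in J$, and $\nu_{q-1}(E,\ii y)\to0$.

On $J$ we have $y>0$ and $\log\lambda+y>-b$. So \eqref{half} shows that $u_{2q-1}\to\frac12(\log\lambda+y)$ in measure on each circle, and therefore on $\T+\ii J$. By Lemma \ref{cpt} the convergence holds in $L^1_{\rm loc}$. By \eqref{means} the means converge, and so $\nu_{2q-1}(E,\ii y)\to\frac12$. \qed

\section{Density of states}

We work in the ergodic setting. We have $\dd\N_n^x=\frac1{2\pi}\Delta u_n(\cdot,x)$, and the supports are uniformly bounded. So it suffices to prove $u_n\to L$ in $L^1_{\rm loc}(\C)$. The $u_n$ form a precompact family in this space.

Call a sequence of pairs $(n,x_n)$ with $n\to\infty$ \emph{regular} if, for almost every $E$, all rational $s\in(0,1]$ and $k=\lfloor sn\rfloor$,
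\begin{equation}\label{reg}
\tfrac1n\log\|M_k(E,x_n)\|\to sL(E),\qquad\tfrac1n\log\|M_{n-k}(E,T^kx_n)\|\to(1-s)L(E).
\end{equation}
For almost every $x$, the sequence $(n,x)$ is regular. Indeed, for fixed $E$ the first limit is Kingman's theorem. For the second, submultiplicativity gives the lower bound, and \eqref{block} with Birkhoff's theorem gives the upper bound. Then apply Fubini's theorem.

\subsection{Energies outside the interior of the zero set}

\begin{proposition}\label{outside}
Let $(n,x_n)$ be regular, and let $u$ be a subharmonic limit point of $u_n(\cdot,x_n)$. Then $u\le L$, with equality almost everywhere outside the interior of $\ZL$.
\end{proposition}

The key is the following rigidity statement.

\begin{lemma}\label{gap}
Let $w$ be subharmonic and locally bounded on $\C$, with $w=L$ outside a compact set. Suppose that at almost every point either $w=L$ or $w\le L/2$. Then $w=L$ almost everywhere on $\{L>0\}$.
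\end{lemma}
\begin{proof}
Locally bounded subharmonic functions lie in $W^{1,2}_{\rm loc}$. Hence $\phi=\min\{2(L-w),L\}$ is a non-negative, compactly supported element of $W^{1,2}$. Almost everywhere, $\phi=0$ where $w=L$, and $\phi=L$ elsewhere.

The gradients of two Sobolev functions agree almost everywhere on the set where the functions agree. So $\nabla\phi$ equals $0$ or $\nabla L$ almost everywhere, and
\[
\int|\nabla\phi|^2\,\dd m=\int\nabla\phi\cdot\nabla L\,\dd m\le0.
\]
The inequality follows from $\Delta L\ge0$ after mollifying $\phi$. Thus $\phi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{outside}]
Clearly $u\le L$. Pass to a subsequence along which $u_n\to u$ almost everywhere and, for each rational $s\in(0,1]$, the functions $\frac1n\log\|M_{\lfloor sn\rfloor}e_1\|$ converge in $L^1_{\rm loc}$ and almost everywhere to a subharmonic $h_s$. Then $|h_s|\le sL$. Put $g=L-h_1\ge0$. By \eqref{large}, $g=0$ for $|E|>R_0$.

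Write $M_n=BA$ with $A=M_{\lfloor sn\rfloor}$. The bound $\|M_ne_1\|\le\|B\|\|Ae_1\|$ and Lemma \ref{four} with $\xi=Ae_1$ give, by \eqref{reg},
\[
sL-g\le h_s\le\max\{-sL,\ sL-g\}\quad\text{almost everywhere}.
\]
As $s\to0$, the functions $h_s/s$ therefore tend to $L$ on $\{g=0\}$ and to $-L$ on $\{g>0\}$. The convergence is dominated, so the limit agrees almost everywhere with a subharmonic function. By Lemma \ref{gap}, $g=0$ almost everywhere on $\{L>0\}$.

So for almost every $E$ with $L(E)>0$, the first column of $M_n$ has norm $\e^{n(L+o(1))}$. The same argument applies to the transposed product $M_n^{\mathsf T}=A^{\mathsf T}B^{\mathsf T}$, with $s\to1$. Along a further subsequence it gives the same growth for the first row.

For $M\in\mathrm{SL}(2,\C)$, each $M_{11}M_{ij}-M_{i1}M_{1j}$ is $0$ or $1$. Hence
\[
|f_n|\,\|M_n\|\ge\tfrac12\|M_ne_1\|\,\|M_n^{\mathsf T}e_1\|-1,
\]
and $u=L$ almost everywhere on $\{L>0\}$.

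Finally, let $E\in\ZL$ be a non-interior point. Each disc about $E$ contains a point where $L>0$. By the submean inequality it contains a set of positive area where $L>0$, and so a point where $u>0$. Upper semicontinuity gives $u(E)\ge0=L(E)$.
\end{proof}

\subsection{Proof of Theorem \ref{erg}}

Fix $x$ such that $(n,x)$ is regular. Part (2) follows at once from Proposition \ref{outside}.

For (1), consider the countably many pairs $(\D,\epsilon)$, where $\epsilon>0$ is rational and $\D$ is a closed disc in the interior of $\ZL$, with rational center and rational radius $\rho<1$. Put
\[
\mathcal B(\D,\epsilon)=\{n:\sup_\D|f_n(\cdot,x)|\le\e^{-\epsilon n}\}.
\]
A limit point $u\ne L$ must be negative at an interior point of $\ZL$, and hence on some $\D$. By Lemma \ref{cpt},
\begin{equation}\label{bad}
\text{if $u_{n_j}\to u\neq L$, then some $\mathcal B(\D,\epsilon)$ contains all large $n_j$.}
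\end{equation}
It follows that, for given $\mathcal V$, finitely many of these sets cover all large $n$ with $\dd\N_n^x\notin\mathcal V$. Otherwise we could choose such $n_j\to\infty$ outside the first $j$ sets, contradicting \eqref{bad}.

By Lemma \ref{cpt} again,
\begin{equation}\label{subexp}
\sup_\D\|M_n(\cdot,x)\|=\e^{o(n)}.
\end{equation}
Let $n<n'\le2n$ be large elements of $\mathcal B(\D,\epsilon)$. The second identity in \eqref{pl}, with $j=0$, gives $\sup_\D|[n+1,n'+1]|\le\e^{-\epsilon n/2}$. This bracket is monic in $E$ of degree $n'-n-1$, so its supremum on $\D$ is at least $\rho^{n'-n-1}$. Thus $n'\ge(1+c)n$. Hence $\mathcal B(\D,\epsilon)$ has $O(\log N)$ elements up to $N$. \qed

\subsection{Energies in the interior of the zero set}

Put
\[
S_r=v+2v\circ T+\dots+2v\circ T^{r-1}+v\circ T^r,\qquad r\ge1.
\]
The next criterion holds for any ergodic system.

\begin{proposition}\label{inside}
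Suppose that for each $\epsilon>0$, all large $s$ and all $1\le r\le(\log s)^3$,
\begin{equation}\label{NR}
\PP\big(|S_r\circ T^s-S_r|\le\e^{-\epsilon s}\big)\le s^{-2}.
\end{equation}
Then $\dd\N_n^x\rightharpoonup\dd\N$ for almost every $x$.
\end{proposition}

\begin{proof}
By \eqref{bad}, it suffices to show that each $\mathcal B(\D,\epsilon)$ is almost surely finite. For $N$ a power of $2$, let $B_N$ be the set of $x$ such that
\[
\max_{0\le j\le3N}\sup_\D\|M_j(\cdot,x)\|\le\e^{\epsilon N/100},\qquad\min_{N\le n<2N}\sup_\D|f_n(\cdot,x)|\le\e^{-\epsilon N}.
\]
By \eqref{subexp} and the Borel--Cantelli lemma, we only need $\sum_N\PP(B_N)<\infty$.

Fix $\delta>0$ with $\rho^{-3\delta}\le\e^{\epsilon/6}$. Put $m_0=10\lceil2/\delta\rceil$ and $R=\lfloor(\log N)^2\rfloor$, with $N$ large. Suppose that $T^ix\in B_N$ for at least $m_0$ indices $0\le i<R$. Then on $\D$ we have $\|p_j\|\le\Lambda:=\e^{\epsilon N/50}$ for $0\le j\le3N$. Each of these indices $i$ has a partner $j\in(N,3N)$ with $\sup_\D|[i,j]|\le\e^{-\epsilon N}$.

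Distinct indices $i,i'$ have distinct partners. Otherwise \eqref{pl} would give
\[
\rho^R\le\sup_\D|[i,i']|\le2\Lambda^2\e^{-\epsilon N}.
\]
By the pigeonhole principle, ten partners lie in one interval of length $\delta N$. By the Erd\H{o}s--Szekeres theorem, among them are the partners of some $i_1<i_2<i_3<i_4$ for which $j_1,j_2,j_3,j_4$ is monotone. Consider the polynomial in $E$
\[
Q=[i_1,i_2][i_3,i_4][j_1,j_3][j_2,j_4]-[i_1,i_3][i_2,i_4][j_1,j_2][j_3,j_4].
\]
It would vanish if each $p_{j_a}$ were a multiple of $p_{i_a}$. By \eqref{pl}, on $\D$ this is true up to an error $\Lambda\e^{-\epsilon N}$. Hence
\[
\sup_\D|Q|\le C\Lambda^8\e^{-\epsilon N}\le\e^{-\epsilon N/2}.
\]
Since $\deg Q\le3\delta N$, either $Q=0$ or its leading coefficient has modulus at most $\e^{-\epsilon N/3}$.

Both products in $Q$ are monic, so their degrees must agree. This means that
\[
|j_3-j_2|=i_3-i_2=:r.
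\]
For $i<j$, the second coefficient of $[i,j]$ is $-\sum_{i<l<j}v(T^lx)$. Comparing the second coefficients of the two products therefore gives
\[
|S_r(T^{i_2}x)-S_r(T^{i_2+s}x)|\le\e^{-\epsilon N/3}\le\e^{-\epsilon s/9},
\]
where $s=\min\{j_2,j_3\}-i_2\in[N/2,3N]$.

There are at most $3NR^2$ triples $(i_2,r,s)$. By \eqref{NR}, our supposition on $x$ has probability at most $12R^2/N$. Taking the expected number of $i<R$ with $T^ix\in B_N$, we obtain
\[
\PP(B_N)\le\frac{m_0}R+\frac{12R^2}N.
\]
This is summable over powers of $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qp}(1)]
Absorb $\ii y$ into $v$. The constant case is trivial, so let $v$ be non-constant. We check \eqref{NR} for $F=S_r\circ T^s-S_r$. With $\theta_k=2\pi k\cdot\alpha$ and $k\ne0$,
\[
\hat F(k)=\hat v(k)\,(\e^{\ii s\theta_k}-1)(\e^{\ii r\theta_k}-1)\,\frac{\e^{\ii\theta_k}+1}{\e^{\ii\theta_k}-1}.
\]
Take $K$ as in \eqref{period} for $v$, and let $\kappa_s=\max_{k\in K}|\e^{\ii s\theta_k}-1|$. Since $\beta(\alpha)=0$, we have $\kappa_s\ge\e^{-o(s)}$ and $\sup_{\T^d}|F|\ge c\,\e^{-r}\kappa_s$. By \eqref{period}, $|F|\le Cr\kappa_s$ on a fixed tube.

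So the psh function $\log(|F|/(Cr\kappa_s))$ is non-positive, and its supremum on $\T^d$ is at least $-C'r$. Cartan's estimate gives, for large $s$,
\[
\PP(|F|\le\e^{-\epsilon s})\le C\e^{-c\epsilon s/r}.
\]
This is at most $s^{-2}$ when $r\le(\log s)^3$.
\end{proof}

\subsection{Convergence at every phase}

Let $d=1$. Absorb $\ii y$ into $v$, which we may again assume non-constant. Given a sequence of pairs $(n,x_n)$ and real numbers $s\le t$, put
\[
a_n(s,t)=\tfrac1n\log\|M_{\lfloor tn\rfloor-\lfloor sn\rfloor}(E,T^{\lfloor sn\rfloor}x_n)\|.
\]
Let $q<n\le q'$, where $q,q'$ are consecutive continued fraction denominators of $\alpha$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{macro}
Suppose that $\log(q'/n)=o(q)$. Then along a subsequence, for almost every $E$, we have $a_n(s,t)\to(t-s)L(E)$ for all real $s\le t$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{qp}(2)]
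By Proposition \ref{outside}, it suffices to show that every sequence $(n,x_n)$ with $n\to\infty$ has a regular subsequence. By \eqref{upper} and submultiplicativity, it is enough to obtain $a_n(0,1)\to L(E)$ for almost every $E$ with $L(E)>0$.

If Lemma \ref{macro} applies along a subsequence, we are done. Otherwise $q'\ge n\e^{bq}$ for some $b>0$ and all large $n$. The lemma always applies when the length is itself a denominator, so we apply it to the pairs $(q,x_n)$. If $n/q$ has a finite limit point, this finishes the proof.

Suppose then that $n/q\to\infty$. Fix a typical $E$ with $L=L(E)>0$, and let $M=M_q(x_n)$. By the lemma,
\[
\|M\|=\e^{(L+o(1))q},\qquad\|M_{2q}(x_n)\|=\e^{(2L+o(1))q}.
\]
For $0\le j\le n/q$ we have $\|jq\alpha\|_{\R/\Z}\le n/q'\le\e^{-bq}$. Telescoping with \eqref{upper} gives
\[
\|M_q(T^{jq}x_n)-M\|\le\e^{(L-b+o(1))q}.
\]
Hence $\|M^2\|=\e^{(2L+o(1))q}$. Since $M^2=(\tr M)M-I$, the matrix $M$ has an eigenvalue $\mu$ with $|\mu|=\e^{(L+o(1))q}$. Its spectral projections therefore have norm $\e^{o(q)}$.

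In a normalized eigenbasis of $M$, each $M_q(T^{jq}x_n)$ equals $\mu(\operatorname{diag}(1,0)+o(1))$, uniformly in $j$. These matrices preserve the cone $|\xi_2|\le|\xi_1|$, and on it they multiply $|\xi_1|$ by at least $|\mu|/2$. So $\log\|M_n(x_n)\|\ge\lfloor n/q\rfloor(L-o(1))q-Cq$, as required.
\end{proof}

\appendix
\section{Proof of Lemma \ref{macro}}\label{app}

By Lemma \ref{cpt}, we may assume that $a_n(s,t)$ converges in $L^1_{\rm loc}$ and almost everywhere for all rational $s\le t$. The $a_n$ are Lipschitz in $(s,t)$ up to $O(1/n)$. So on one set of energies of full measure they converge for all real $s\le t$. The limit $a(s,t)$ agrees almost everywhere with a subharmonic function of $E$.

By \eqref{upper}, $0\le a(s,t)\le(t-s)L$, and $a$ is $L$-Lipschitz in each variable. For $|E|>R_0$, the function $(t-s)L-a(s,t)$ is non-negative, harmonic, and vanishes at infinity, by Section \ref{tm}. Hence it is zero there.

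It remains to treat $|E|\le R_0$ with $L=L(E)>0$. Put
\[
g(t,\delta)=2\delta L-a(t-\delta,t+\delta)\ge0.
\]
Call $t$ a \emph{turning point} for $E$ if $g(t,\delta)\ge\delta L$ for all small $\delta>0$. We show that any loss of growth requires a turning point, and then that almost every energy has none.

\medskip
\noindent\emph{Step 1. For every unit interval $I$ and $0<\delta<1/2$,}
\begin{equation}\label{quad}
\int_Ig(t,\delta)\,\dd t\le C\delta^2,
\end{equation}
\emph{with $C$ independent of $E$.}

Let $N=\lfloor2\delta n\rfloor$. By Theorem \ref{det}, $\langle u_N\rangle\to L>0$. So Lemma \ref{riesz} applies to $f_N(E,\cdot)$. For $0<\eta<1$, write on $\T$
\[
u_N(z)=\Phi(z)-\frac1N\sum_l\log^+\frac{\eta}{|\e^{\ii z}-\zeta_l|}.
\]
Then $u_N\le\Phi\le C$. For fixed $\eta$, the functions $\Phi$ are uniformly bounded and equicontinuous.

Let $\mathcal J$ be a block of $n$ consecutive integers, and let $z_j=T^jx_n$. By unique ergodicity, $\frac1n\sum_{j\in\mathcal J}\Phi(z_j)\ge L-o(1)$.

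For each $l$, delete from $\mathcal J$ an index minimizing $|\e^{\ii z_j}-\zeta_l|$; this device is taken from \cite{AJ}. At most $CN$ indices are deleted. Call the remaining set $\mathcal J'$.

Any $q$ consecutive points $z_j$ are $c/q$-separated, and all $n$ points are $c/q'$-separated. So at most $C\min\{n/q+nr,\ q'r\}$ indices of $\mathcal J'$ satisfy $|\e^{\ii z_j}-\zeta_l|<r$. Integrating against $\dd r/r$ over $(0,\eta)$ gives
\[
\sum_{j\in\mathcal J'}\log^+\frac{\eta}{|\e^{\ii z_j}-\zeta_l|}\le Cn\eta+C\frac nq\Big(1+\log\frac{q'}n\Big)=Cn\eta+o(n).
\]
Since $\|M_N\|\ge\max\{1,|f_N|\}$, it follows that
\[
\frac1n\sum_{j\in\mathcal J}\frac1N\log\|M_N(z_j)\|\ge\frac1n\sum_{j\in\mathcal J'}u_N(z_j)\ge L-C\delta-C\eta-o(1).
\]
Choose $\mathcal J$ to correspond to $n(I-\delta)$. The left side then tends to $\frac1{2\delta}\int_Ia(t-\delta,t+\delta)\,\dd t$. Letting $\eta\to0$ proves \eqref{quad}.

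\medskip
\noindent\emph{Step 2. The turning points are locally finite, and $a(r,r')=(r'-r)L$ if $(r,r')$ contains none.}

If $t_0$ is a turning point and $\delta$ is small, the Lipschitz bound gives
\begin{equation}\label{tent}
g(t,\delta)\ge\delta L/2\qquad\text{for }|t-t_0|\le\delta/4.
\end{equation}
Together with \eqref{quad}, this proves local finiteness.

Let $h(t)=a(r,t)$. Apply Lemma \ref{four} to the products $A$ over $[t-\delta,t]$ and $B$ over $[t,t+\delta]$. Take for $\xi$ a longest image of a unit vector under the product over $[r,t]$. In the limit we obtain, for $t\ge r+\delta$,
\begin{equation}\label{conv}
\max\{h(t-\delta),h(t+\delta)\}\ge h(t)+\delta L-g(t,\delta).
\end{equation}
So any local maximum of $h$ in $(r,r')$ is a turning point. If there are none, then $h$ is non-decreasing on $[r,r']$, because $h\ge0=h(r)$. In that case \eqref{conv} reads $h(t+\delta)-h(t)\ge\delta L-g(t,\delta)$. Integrate over $[r+\delta,r'-\delta]$, divide by $\delta$, and let $\delta\to0$. By \eqref{quad}, $h(r')\ge(r'-r)L$.

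\medskip
\noindent\emph{Step 3. The functions $\phi_{t,\delta}=g(t,\delta)/(2\delta)$ tend to zero in $L^1(\C)$ as $\delta\to0$, uniformly for bounded $t$.}

Fix $t$. The functions $L-\phi_{t,\delta}$ are subharmonic and lie between $0$ and $L$. Take an almost everywhere limit $w$ along a sequence $\delta\to0$. By Step 2, $w=L$ at energies for which $t$ is not a turning point. At the other energies $w\le L/2$. By Lemma \ref{gap}, $t$ is a turning point only for a null set of energies.

Now let $t_j\to t$ and $\delta_j\to0$. For almost every $E$, a neighborhood of $t$ is free of turning points. So $\phi_{t_j,\delta_j}(E)=0$ for large $j$. Dominated convergence and compactness prove the claim.

\medskip
\noindent\emph{Step 4. For almost every $E$ there are no turning points.}

Fix a unit interval $I$ and $0<\eta<\gamma$. The function $L$ is continuous in $E$ \cite{BJ,AJS}, and hence uniformly continuous on $\C$. Choose $\rho$ so that its oscillation on discs of radius $10\rho$ is at most $\eta$. By Step 3, for small $\delta$ and all $t\in I$, the function $\phi=\phi_{t,\delta}$ satisfies $\|\phi\|_1<\eta\pi\rho^2$.

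Almost every point of $\{\phi\ge\gamma\}$ is therefore the center of a disc of radius less than $\rho$ on which $\phi$ has mean exactly $\eta$. By Vitali's lemma, there are disjoint such discs $D_i$ whose dilates $5D_i$ cover these points. They satisfy $\sum_im(D_i)\le\|\phi\|_1/\eta$.

On $10D_i$, the subharmonic function $L-\phi-\sup_{10D_i}L$ is non-positive. It is at least $-2\eta$ somewhere in $D_i$, and at most $-\gamma$ where $\phi\ge\gamma$. Lemma \ref{cartan}, rescaled to each disc, gives
\[
m\{\phi\ge\gamma\}\le C\eta^{-1}\e^{-c\gamma/\eta}\|\phi\|_1.
\]
By \eqref{quad}, $\int_I\|\phi_{t,\delta}\|_1\,\dd t\le C\delta$. Since $\eta$ is arbitrary,
\[
\lim_{\delta\to0}\frac1\delta\int_Im\{\phi_{t,\delta}\ge\gamma\}\,\dd t=0.
\]

On the other hand, suppose that $L(E)\ge4\gamma$ and that $E$ has a turning point in the interior of $I$. By \eqref{tent}, the set $\{t\in I:\phi_{t,\delta}(E)\ge\gamma\}$ has length at least $\delta/2$ for all small $\delta$. By Fubini's theorem and Fatou's lemma, such energies form a null set.

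Letting $I$ and $\gamma$ run through countable families completes Step 4. With Step 2, this proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{Av} A. Avila, \emph{Global theory of one-frequency Schr\"odinger operators}, Acta Math. 215 (2015), 1--54.

\bibitem{AJ} A. Avila and S. Jitomirskaya, \emph{The Ten Martini Problem}, Ann. of Math. 170 (2009), 303--342.

\bibitem{AJS} A. Avila, S. Jitomirskaya and C. Sadel, \emph{Complex one-frequency cocycles}, J. Eur. Math. Soc. 16 (2014), 1915--1935.

\bibitem{AMS} J. Avron, P. van Mouche and B. Simon, \emph{On the measure of the spectrum for the almost Mathieu operator}, Comm. Math. Phys. 132 (1990), 103--118.

\bibitem{AS} J. Avron and B. Simon, \emph{Almost periodic Schr\"odinger operators II. The integrated density of states}, Duke Math. J. 50 (1983), 369--391.

\bibitem{BJ} J. Bourgain and S. Jitomirskaya, \emph{Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential}, J. Stat. Phys. 108 (2002), 1203--1218.

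\bibitem{GT} W. Geng and K. Tao, \emph{Large deviation theorems for Dirichlet determinants of analytic quasi-periodic Jacobi operators with Brjuno--R\"ussmann frequency}, arXiv:1906.11136.

\bibitem{GK} I. Goldsheid and B. Khoruzhenko, \emph{Thouless formula for random non-Hermitian Jacobi matrices}, Israel J. Math. 148 (2005), 331--346.

\bibitem{GS} M. Goldstein and W. Schlag, \emph{Fine properties of the integrated density of states and a quantitative separation property of the Dirichlet eigenvalues}, Geom. Funct. Anal. 18 (2008), 755--869.

\bibitem{HS} R. Han and W. Schlag, \emph{Avila's acceleration via zeros of determinants, and applications to Schr\"odinger cocycles}, arXiv:2212.05988.

\bibitem{Ho} L. H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.

\bibitem{Kn} O. Knill, \emph{The problem of positive Kolmogorov--Sinai entropy for the standard map}, arXiv:math/9908014.

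\bibitem{Le} B. Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996.

\bibitem{LZC} Y. Liu, Q. Zhou and S. Chen, \emph{Localization transition, spectrum structure, and winding numbers for one-dimensional non-Hermitian quasicrystals}, Phys. Rev. B 104 (2021), 024201.

\bibitem{Sh} M. Shamis, \emph{Finite-step projective dynamics of Schr\"odinger cocycles: non-degeneracy, regularity, and rigidity}, arXiv:2610.35583.

\bibitem{WWYZ} X. Wang, Z. Wang, J. You and Q. Zhou, \emph{Winding number, density of states and acceleration}, arXiv:2304.02486.

\end{thebibliography}

\end{document}
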